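\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Thick}{\mathsf{Thick}}
\newcommand{\mo}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\Gproj}{\mathsf{Gproj}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\title[Gorenstein projectives and dimension shifting]{Cotorsion pairs, dimension shifting, and finitely generated Gorenstein projective modules}
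\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a Cohen--Macaulay ring and $R$ a noetherian $S$-algebra whose underlying $S$-module is maximal Cohen--Macaulay. We give a short proof of the theorem of Dey, Liu, and Lu that the finitely generated Gorenstein projective $R$-modules are the left-hand class of a hereditary cotorsion pair. The proof consists of two dimension shifts and Nakayama's lemma, and it does not require $S$ to be local or to have a canonical module. It also recovers their description of these modules by a thick subcategory. Finally, we use a Koszul complex to extend the argument to arbitrary noetherian algebras. This answers a question of R. Takahashi for every commutative noetherian ring.
\end{abstract}

\maketitle

\section{Introduction}

Finitely generated Gorenstein projective modules go back to the work of M. Auslander and M. Bridger \cite{AB} on G-dimension. E. E. Enochs and O. M. G. Jenda \cite{EJ95} removed the finiteness conditions from the definition, and R.-O. Buchweitz \cite{Buchweitz} showed that these modules describe the singularity category of an Iwanaga--Gorenstein ring.

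\vskip5pt

A basic question is whether Gorenstein projective modules can be recovered from their right $\Ext$-orthogonal class. In the category of all modules the answer is affirmative. This is due to A. Beligiannis and I. Reiten \cite{BR} for Artin algebras, and to M. Cort\'es-Izurdiaga and J. \v{S}aroch \cite{CIS} for all rings. For the category $\Gproj(R)$ of finitely generated Gorenstein projective modules, with orthogonal classes formed among finitely generated modules, the question was raised by R. Takahashi \cite[Question 4.7]{Takahashi} over commutative noetherian rings. S. Dey, J. Liu, and X.-S. Lu \cite[Theorem 1.1]{DLL} proved the following result under the additional hypothesis that $S$ is local or has a canonical module. Our main purpose is to give a simpler proof, which needs neither hypothesis.

\begin{theorem}\label{T1} (See \ref{cotorsion})
Let $R$ be a noetherian algebra over a Cohen--Macaulay ring $S$, and suppose that the $S$-module $R$ is maximal Cohen--Macaulay. Then $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair in $\mo(R)$.
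\end{theorem}

The same argument gives the characterization \cite[Theorem 3.6]{DLL} on which the original proof rests. For Artin algebras, the thick subcategory appearing in it was studied by A. Beligiannis and H. Krause \cite{BK}.

\begin{theorem}\label{T2} (See \ref{canonical})
In the situation of Theorem \ref{T1}, suppose that $S$ has a canonical module $\omega$. Then
\[
\Gproj(R)={}^{\perp_1}\Thick(\proj(R)\cup\{\Hom_S(R,\omega)\}).
\]
\end{theorem}

The proof in \cite{DLL} has two stages. When a canonical module exists, maximal Cohen--Macaulay approximations over $R$ are used to build a projective coresolution one term at a time. The local case is then deduced from the Artin case, by passing the double orthogonal class to quotients by regular elements and lifting Gorenstein projectivity back.

\vskip5pt

We instead start from the complex $T$ which is a complete resolution of the given module if any exists, and test it against two modules of finite length: the quotient $\Lambda$ of $R$ by a system of parameters, and its dual $J$. Shifting along syzygies shows that $\Hom_R(T,J)$ is exact in degrees at most $1$, which forces $T$ to be acyclic. Shifting along cosyzygies over $\Lambda$ then shows that $\Hom_R(T,\Lambda)$ is acyclic, and hence so is $\Hom_R(T,R)$. No approximation theorem and no change of rings theorem for Gorenstein projective modules is involved, and Theorem \ref{T1} is proved without canonical modules. The ideas shared with \cite{DLL} are listed in Remark \ref{credit}.

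\vskip5pt

These two steps can also be carried out with a Koszul complex in place of the system of parameters. This removes the Cohen--Macaulay hypotheses altogether and settles Takahashi's question.

\begin{theorem}\label{T3} (See \ref{general})
For every noetherian algebra $R$ over a commutative noetherian ring, $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair in $\mo(R)$.
\end{theorem}

Section 2 fixes notation and collects the standard facts we use. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Section 4 contains the proof of Theorem \ref{T3} and is not needed for the first two theorems.

\section{Preliminaries}

Throughout, $S$ is a commutative noetherian ring and $R$ is a \emph{noetherian $S$-algebra}, that is, an $S$-algebra which is finitely generated as an $S$-module. Modules are left modules unless stated otherwise. We write $\mo(R)$ for the category of finitely generated $R$-modules, $\proj(R)$ for its subcategory of projective modules, and $(-)^*$ for the $R$-dual of a left or right module.

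\begin{chunk}\textbf{Thick subcategories and cotorsion pairs.}
A full subcategory of $\mo(R)$ is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two. We denote by $\Thick(\X)$ the thick subcategory generated by a class $\X$.

\vskip5pt

The class $\X^{\perp_1}$ consists of all $N\in\mo(R)$ with $\Ext^1_R(X,N)=0$ for each $X\in\X$, and $\X^{\perp_\infty}$ is defined by the vanishing of $\Ext^i_R(X,N)$ for all $i>0$. The classes ${}^{\perp_1}\X$ and ${}^{\perp_\infty}\X$ are defined symmetrically. A pair $(\X,\Y)$ is a \emph{cotorsion pair} if $\Y=\X^{\perp_1}$ and $\X={}^{\perp_1}\Y$. It is \emph{hereditary} if moreover $\Y=\X^{\perp_\infty}$.
\end{chunk}

\begin{chunk}\label{GP}\textbf{Gorenstein projective modules.}
For a complex $T$ over $\proj(R)$ and an $R$-module $N$, put
\[
h_T^i(N)=\HH^i(\Hom_R(T,N)),\qquad i\in\mathbb Z,
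\]
the cohomology at $\Hom_R(T_i,N)$. A short exact sequence of modules induces a long exact sequence of these groups, unbounded in both directions. If $\HH_i(T)=0$ for all $i\geq1$, then $h^i_T(N)=\Ext^i_R(\Coker(T_1\to T_0),N)$ for all $i\geq1$.

\vskip5pt

In this article, a \emph{totally acyclic complex} is a complex $U$ over $\proj(R)$ such that $U$ and $U^*$ are acyclic. The category $\Gproj(R)$ consists of the modules isomorphic to $\Coker(U_1\to U_0)$ for such a complex. These are exactly the finitely generated modules which are Gorenstein projective in the sense of \cite{EJ95}; see \cite[Section 10.2]{EJ}. Shifts of totally acyclic complexes are totally acyclic, so for $N\in\mo(R)$ we have
\begin{equation}\label{perp}
N\in\Gproj(R)^{\perp_1}\iff \Hom_R(U,N)\text{ is acyclic for each totally acyclic }U.
\end{equation}
It follows that $\Gproj(R)^{\perp_1}$ is thick, contains $R$, and equals $\Gproj(R)^{\perp_\infty}$. Thus $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair as soon as
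\[
{}^{\perp_1}(\Gproj(R)^{\perp_1})\subseteq\Gproj(R).
\]
\end{chunk}

\begin{chunk}\label{complexT}\textbf{The complex associated with a module.}
The following construction goes back to \cite{AB}. Given $M\in\mo(R)$, choose a resolution $\cdots\to T_1\to T_0\to M\to0$ over $\proj(R)$. Resolve $M^*=\Ker(T_0^*\to T_1^*)$ by finitely generated projective right modules, to get an exact sequence
\[
\cdots\to Q_1\to Q_0\to T_0^*\to T_1^*.
\]
Dualizing it extends the resolution of $M$ to a complex
\[
T\colon\quad\cdots\to T_1\to T_0\to Q_0^*\to Q_1^*\to\cdots
\]
over $\proj(R)$. By construction,
\begin{equation}\label{half}
\HH_i(T)=0\ \text{ for }i\geq1,\qquad h_T^i(R)=0\ \text{ for }i\leq0,\qquad h_T^1=\Ext^1_R(M,-).
\end{equation}
If $T_\m$ and $(T^*)_\m$ are acyclic for every maximal ideal $\m$ of $S$, then $T$ is totally acyclic, and so $M\in\Gproj(R)$.
\end{chunk}

\begin{chunk}\label{CM}\textbf{Maximal Cohen--Macaulay modules and canonical modules.}
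A module $N\in\mo(S)$ is \emph{maximal Cohen--Macaulay} if $\depth N_\p\geq\dim S_\p$ for all primes $\p$. In this case, every system of parameters of $S_\p$ is a regular sequence on $N_\p$ unless $N_\p=0$; see \cite[Theorem 2.1.2]{BH}. A \emph{canonical module} of a Cohen--Macaulay ring is a finitely generated module whose localization at each prime is a canonical module in the sense of \cite[Section 3.3]{BH}.

\vskip5pt

The next facts are used only in Corollary \ref{canonical}. Let $S$ be a Cohen--Macaulay local ring with canonical module $\omega$, let $A$ be its quotient by a system of parameters, and let $N$ be maximal Cohen--Macaulay. Then $\Hom_S(N,\omega)$ is maximal Cohen--Macaulay, $A\otimes_S\omega$ is the injective envelope of the residue field of $A$, and the natural map
\[
A\otimes_S\Hom_S(N,\omega)\to\Hom_A(A\otimes_SN,A\otimes_S\omega)
\]
is bijective; see \cite[Proposition 3.3.3 and Theorem 3.3.5]{BH}.
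\end{chunk}

\section{Gorenstein projective modules via thick subcategories}

In this section we prove Theorems \ref{T1} and \ref{T2}; see Corollaries \ref{cotorsion} and \ref{canonical}. Both follow from Theorem \ref{criterion}. We begin with the first dimension shift, which holds for any $R$.

\begin{lemma}\label{down}
Let $\Y$ be a thick subcategory of $\mo(R)$ containing $R$, let $M\in{}^{\perp_1}\Y$, and let $T$ be as in \ref{complexT}. Then $h^i_T(N)=0$ for all $N\in\Y$ and $i\leq1$.
\end{lemma}

\begin{proof}
For $i=1$ this is the hypothesis on $M$. Given $N\in\Y$, choose an exact sequence $0\to N'\to R^n\to N\to0$. Then $N'\in\Y$. For $i\leq0$ we have $h_T^i(R)=0$, so $h_T^i(N)$ embeds in $h_T^{i+1}(N')$. The assertion follows by descending induction on $i$.
\end{proof}

For the rest of this section, $S$ is Cohen--Macaulay and $R$ is maximal Cohen--Macaulay over $S$.

\begin{chunk}\label{test}\textbf{Two modules of finite length.}
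For each maximal ideal $\m$ of $S$, fix a system of parameters $x_1,\ldots,x_d$ of $S_\m$ and set
\[
A=S_\m/(x_1,\ldots,x_d),\qquad\Lambda=A\otimes_SR,\qquad J=J(\m)=D(\Lambda_\Lambda).
\]
Here $D=\Hom_A(-,E_A)$, where $E_A$ is the injective envelope of the residue field of $A$. The ring $A$ is an artinian quotient of $S$. Hence $\Lambda$ is an Artin algebra and a quotient of $R$, and we regard $\mo(\Lambda)$ as a subcategory of $\mo(R)$. The functor $D$ is exact and faithful, and every module in $\mo(\Lambda)$ embeds in some $J^n$.

\vskip5pt

If $T$ is a complex over $\proj(R)$, then $T$ and $T^*$ are complexes of maximal Cohen--Macaulay $S$-modules, and
\begin{equation}\label{iso}
\Hom_R(T,J)\cong D(A\otimes_ST),\qquad\Hom_R(T,\Lambda)\cong A\otimes_ST^*.
\end{equation}
\end{chunk}

\begin{lemma}\label{reduce}
With the notation of \ref{test}, the following hold.
\begin{enumerate}
\item If $N\in\mo(R)$ is maximal Cohen--Macaulay over $S$, then $A\otimes_SN$ belongs to $\Thick(\{N\})$.
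\item Let $C$ be a complex of maximal Cohen--Macaulay $S$-modules. If $\HH_i(A\otimes_SC)=0$ for some $i$, then $\HH_i(C)_\m=0$ for that $i$. If $C_\m$ is acyclic, then so is $A\otimes_SC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $S$-module $A$ is supported only at $\m$, where it is resolved by the Koszul complex on $x_1,\ldots,x_d$. Thus $A$ has a finite resolution $F$ over $\proj(S)$, and $\Tor^S_{>0}(A,N)=0$ by \ref{CM}. So $F\otimes_SN$ is a finite resolution of $A\otimes_SN$ by direct summands of finite direct sums of copies of $N$.

\vskip5pt

(2) Localize at $\m$ and factor out $x_1,\ldots,x_d$ one at a time. At each step we pass from a complex $B$ of finitely generated $S_\m$-modules to $B/xB$, where $x\in\m S_\m$ is a nonzerodivisor on every term of $B$. Both assertions follow from Nakayama's lemma and the exact sequence
\[
\HH_i(B)\xrightarrow{x}\HH_i(B)\to\HH_i(B/xB)\to\HH_{i-1}(B).\qedhere
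\]
\end{proof}

\begin{theorem}\label{criterion}
Let $\Y$ be a thick subcategory of $\mo(R)$ which contains $R$ and contains $J(\m)$ for every maximal ideal $\m$ of $S$. Then ${}^{\perp_1}\Y\subseteq\Gproj(R)$.
\end{theorem}

\begin{proof}
Let $M\in{}^{\perp_1}\Y$ and let $T$ be as in \ref{complexT}. Fix a maximal ideal $\m$. We have to show that $T_\m$ and $(T^*)_\m$ are acyclic.

\vskip5pt

By Lemma \ref{down} and \eqref{iso}, we have $D\HH_i(A\otimes_ST)\cong h_T^i(J)=0$ for $i\leq1$. Hence $\HH_i(T)_\m=0$ for $i\leq1$ by Lemma \ref{reduce}(2). Together with \eqref{half}, this shows that $T_\m$ is acyclic. Lemma \ref{reduce}(2) and \eqref{iso} now give $h^i_T(J)=0$ for \emph{all} $i$.

\vskip5pt

Given $N\in\Y\cap\mo(\Lambda)$, choose an exact sequence $0\to N\to J^n\to N'\to0$. Then $N'\in\Y\cap\mo(\Lambda)$, and $h_T^{i+1}(N)\cong h_T^i(N')$ for all $i$. Starting from Lemma \ref{down}, ascending induction on $i$ shows that every $h^i_T$ vanishes on $\Y\cap\mo(\Lambda)$. This class contains $\Lambda$ by Lemma \ref{reduce}(1). Thus $A\otimes_ST^*\cong\Hom_R(T,\Lambda)$ is acyclic, and $(T^*)_\m$ is acyclic by Lemma \ref{reduce}(2).
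\end{proof}

\begin{corollary}\label{cotorsion}
The pair $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair in $\mo(R)$.
\end{corollary}

\begin{proof}
If $U$ is totally acyclic, then $\Hom_R(U,J(\m))\cong D(A\otimes_SU)$ is acyclic by Lemma \ref{reduce}(2). So each $J(\m)$ lies in $\Gproj(R)^{\perp_1}$ by \eqref{perp}. Now apply Theorem \ref{criterion} to $\Y=\Gproj(R)^{\perp_1}$ and use \ref{GP}.
\end{proof}

\begin{corollary}\label{canonical}
Suppose that $S$ has a canonical module $\omega$. Put $R^\dagger=\Hom_S(R,\omega)$ and $\Y=\Thick(\proj(R)\cup\{R^\dagger\})$. Then $\Gproj(R)={}^{\perp_1}\Y={}^{\perp_\infty}\Y$.
\end{corollary}

\begin{proof}
By \ref{CM}, the module $R^\dagger$ is maximal Cohen--Macaulay over $S$, and $A\otimes_SR^\dagger\cong J(\m)$ for every $\m$. This isomorphism is $R$-linear by naturality. Hence $J(\m)\in\Y$ by Lemma \ref{reduce}(1), and Theorem \ref{criterion} gives ${}^{\perp_1}\Y\subseteq\Gproj(R)$.

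\vskip5pt

Let $U$ be totally acyclic. Then $C=\Hom_R(U,R^\dagger)$ is a complex of maximal Cohen--Macaulay $S$-modules. For every $\m$, the complex $A\otimes_SC\cong\Hom_R(U,J(\m))$ is acyclic, as seen in the previous proof. So $C$ is acyclic by Lemma \ref{reduce}(2). By \ref{GP}, the thick subcategory $\Gproj(R)^{\perp_\infty}$ contains $R$ and $R^\dagger$, and hence contains $\Y$. Therefore $\Gproj(R)\subseteq{}^{\perp_\infty}\Y\subseteq{}^{\perp_1}\Y$.
\end{proof}

\begin{remark}\label{credit}
Several ingredients above have counterparts in \cite{DLL}. The case $i=0$ of Lemma \ref{down} says that every map from $M$ to a module in $\Y$ factors through a projective module. This is observed in the proof of \cite[Theorem 3.6]{DLL}, which also shifts dimension along a coresolution of $R$ by sums of copies of $R^\dagger$. The module $J$ occurs in \cite[Lemma 3.13]{DLL}, where it detects the maximal Cohen--Macaulay property. The simplification comes from running both shifts on the single complex $T$, and from coresolving $\Lambda$ rather than $R$.
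\end{remark}

\section{Cotorsion pairs over arbitrary noetherian algebras}

We prove Theorem \ref{T3} in this section; see Theorem \ref{general}. Now $S$ is any commutative noetherian ring and $R$ is any noetherian $S$-algebra. The modules $\Lambda$ and $J$ are replaced by Koszul complexes on $R$ and on injective modules. Such complexes are a familiar substitute for a dualizing complex; compare the work of L. W. Christensen and O. Veliche \cite{CV}, which builds on that of S. Iyengar and H. Krause \cite{IK}. We return from complexes to modules by truncating a projective resolution, as in \cite{Buchweitz}.

\begin{chunk}\label{bounded}\textbf{Coefficients in a complex.}
For a complex $T$ over $\proj(R)$ and a bounded cochain complex $C$ of $R$-modules, put $h^i_T(C)=\HH^i(\Hom_R(T,C))$. Short exact sequences of bounded complexes induce long exact sequences. Induction on the length of a complex gives the following.
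\begin{enumerate}
\item If $h_T^{i-j}(C^j)=0$ for all $j$, then $h_T^i(C)=0$.
\item Each $h_T^i$ vanishes on bounded acyclic complexes, and so sends quasi-isomorphisms of bounded complexes to isomorphisms.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{koszul}\textbf{Koszul complexes.}
Fix a maximal ideal $\m$ of $S$, and let $K$ be the Koszul complex on generators $y_1,\ldots,y_r$ of $\m$. Let $C$ be a complex of finitely generated $S$-modules. Then $\m$ annihilates the homology of $K\otimes_SC$, and $\Hom_S(K,C)$ is isomorphic to a shift of $K\otimes_SC$; see \cite[Section 1.6]{BH}. The proof of Lemma \ref{reduce}(2), with the mapping cone of multiplication by $y_j$ in place of $B/xB$, shows:
\begin{enumerate}
\item If $\HH_i(K\otimes_SC)=0$, then $\HH_i(C)_\m=0$.
\item If $C_\m$ is acyclic, then so is $K\otimes_SC$.
\end{enumerate}

For an arbitrary $R$-module $N$, write $N^K=\Hom_S(K,N)$. This complex is concentrated in degrees $0,\ldots,r$, its terms are finite direct sums of copies of $N$, and $\HH^0(N^K)=(0:_N\m)$. For a complex $T$ over $\proj(R)$ and an injective $R$-module $I$, adjunction gives
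\begin{equation}\label{kiso}
h_T^i(I^K)\cong\Hom_R(\HH_i(K\otimes_ST),I),\qquad h_T^i(R^K)\cong\HH^i(\Hom_S(K,T^*)).
\end{equation}
Let $\N$ be the class of all $R$-modules $N$, finitely generated or not, such that $N^K$ has finitely generated cohomology and $\Hom_R(U,N)$ is acyclic for each totally acyclic $U$. Note that $R\in\N$.
\end{chunk}

\begin{lemma}\label{envelope}
An injective $R$-module $I$ belongs to $\N$ if $(0:_I\m)$ is finitely generated. If $N\in\N$ and $I$ is the injective envelope of $N$, then $I/N\in\N$.
\end{lemma}

\begin{proof}
Let $I$ be injective. Then $\Hom_R(U,I)$ is acyclic for each acyclic $U$. Since $\m$ annihilates $\HH_j(K\otimes_SR)$, we have
\[
\HH^j(I^K)\cong\Hom_R(\HH_j(K\otimes_SR),I)=\Hom_R(\HH_j(K\otimes_SR),(0:_I\m)).
\]
This proves the first assertion. For the second, $(0:_I\m)$ is an essential extension of the finitely generated module $(0:_N\m)$ over the Artin algebra $R/\m R$, so it is finitely generated. Thus $I\in\N$, and both conditions defining $\N$ pass to $I/N$ by the long exact sequences.
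\end{proof}

\begin{lemma}\label{truncate}
For $N\in\N$, there is a quasi-isomorphism $C\to N^K$, where $C$ is a complex over $\Gproj(R)^{\perp_1}$ concentrated in degrees $0,\ldots,r$.
\end{lemma}

\begin{proof}
Since $R$ is noetherian and $N^K$ has finitely generated cohomology, there is a quasi-isomorphism $F\to N^K$, where $F$ is a complex over $\proj(R)$ with $F^j=0$ for $j>r$. As $N^K$ is zero in negative degrees, this map induces a quasi-isomorphism $C\to N^K$, where
\[
C=(0\to Y\to F^1\to\cdots\to F^r\to0),\qquad Y=\Coker(F^{-1}\to F^0).
\]
Let $U$ be totally acyclic. By \ref{bounded}, every $h^i_U$ vanishes on $N^K$, hence on $C$, and also on $F^{\geq1}$. The exact sequence $0\to F^{\geq1}\to C\to Y\to0$ shows that every $h^i_U$ vanishes on $Y$. So $Y\in\Gproj(R)^{\perp_1}$ by \eqref{perp}. The other terms of $C$ are projective.
\end{proof}

\begin{theorem}\label{general}
For every noetherian $S$-algebra $R$, the pair $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair in $\mo(R)$.
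\end{theorem}

\begin{proof}
Let $M\in{}^{\perp_1}(\Gproj(R)^{\perp_1})$ and let $T$ be as in \ref{complexT}. Fix a maximal ideal $\m$. By \ref{GP} and \ref{complexT}, it suffices to show that $T_\m$ and $(T^*)_\m$ are acyclic. Lemmas \ref{down} and \ref{truncate}, together with \ref{bounded}, give
\begin{equation}\label{low}
h_T^i(N^K)=0\quad\text{for all }N\in\N\text{ and }i\leq1.
\end{equation}

Let $E$ be the injective envelope of $S/\m$ over $S$. The $R$-module $\Hom_S(R,E)$ is injective, and its submodule annihilated by $\m$ is $\Hom_S(R,S/\m)$. So it belongs to $\N$ by Lemma \ref{envelope}. By \eqref{kiso} and \eqref{low}, we get $\Hom_S(\HH_i(K\otimes_ST),E)=0$ for $i\leq1$. Since $\HH_i(K\otimes_ST)$ is a vector space over $S/\m$, it is zero for $i\leq1$. Now \ref{koszul}(1) and \eqref{half} show that $T_\m$ is acyclic. By \ref{koszul}(2) and \eqref{kiso}, it follows that $h_T^i(I^K)=0$ for all $i$ and every injective $R$-module $I$.

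\vskip5pt

Given $N\in\N$ with injective envelope $I$, we have $I/N\in\N$ by Lemma \ref{envelope}, and $h_T^{i+1}(N^K)\cong h_T^i((I/N)^K)$ for all $i$. By ascending induction, \eqref{low} holds for all $i$. Taking $N=R$ shows that $\Hom_S(K,T^*)$ is acyclic. Hence $(T^*)_\m$ is acyclic by \ref{koszul}(1).
\end{proof}

\begin{remark}
Taking $R=S$ in Theorem \ref{general} gives
\[
\Gproj(R)={}^{\perp_\infty}(\Gproj(R)^{\perp_\infty})
\]
for every commutative noetherian ring $R$. This is the equality asked for in \cite[Question 4.7]{Takahashi}; see also \cite[Remark 3.17]{DLL}. It was proved in \cite[Corollary 4.6]{Takahashi} for generically Gorenstein Cohen--Macaulay local rings with a canonical module, and in \cite{DLL} for Cohen--Macaulay rings which are local or have a canonical module.
\end{remark}

\end{document}
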